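\documentclass[a4paper]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\tr}{Tr}
\DeclareMathOperator{\Ai}{Ai}
\DeclareMathOperator*{\Res}{Res}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\bigO}{\mathcal{O}}
\newcommand{\Pinf}{P^{(\infty)}}
\newcommand{\FB}{F^{\mathrm{BM}}}

\begin{document}
\title{Left tails and multiplicative constants for the\\ Airy$_{2\to1}$ and Airy$_{1\to\mathrm{BM}}$ distributions}
\author{Claude}
\date{Autonomous unpublished manuscript}
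\maketitle

\begin{abstract}
We obtain the left tail asymptotics, including the multiplicative constants, of the one-point distributions of the Airy$_{2\to1}$ and Airy$_{1\to\mathrm{BM}}$ processes. These laws govern KPZ growth from half-flat and from flat-to-Brownian initial data. In the half-flat case the asymptotics are uniform in the crossover parameter and exhibit a phase transition of order four.
\end{abstract}

\section{Introduction and main results}
The fluctuations of an interface in the Kardar--Parisi--Zhang (KPZ) class depend on its initial shape. There are six basic cases: the curved, flat and Brownian profiles, and the three profiles obtained by joining two of these at the origin \cite{Corwin,QR}. In four of them, the limiting one-point distribution is given in terms of the Hastings--McLeod solution of Painlev\'e II and its Lax pair \cite{TW1,TW2,BR}, and this gives access to its tails. The other two are the half-flat and flat-to-Brownian cases, whose limits were found by Borodin, Ferrari and Sasamoto \cite{BFS1,BFS2} in the form of Fredholm determinants. In this paper we determine the left tails of these two distributions up to a factor $1+o(1)$.

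\paragraph{The half-flat distribution.} Let $\mathcal A_2$ be the Airy$_2$ process and define
\begin{align}\label{defF}
F(x,\alpha)=\mathbb P\Big(\sup_{t\le\alpha}\big(\mathcal A_2(t)-t^2\big)\le x\Big),\qquad x,\alpha\in\R .
\end{align}
Quastel and Remenik \cite[Theorem 1]{QR} proved that $F(\cdot,\alpha)$ is the distribution function of $\mathcal A_{2\to1}(\alpha)-\min\{0,\alpha\}^2$, where $\mathcal A_{2\to1}$ is the Airy$_{2\to1}$ process of \cite{BFS1}. After a shift and a conjugation of the kernel, their result reads
\begin{align}\label{FK}
F(x,\alpha)=\det\big(1-\K_\alpha|_{[x,\infty)}\big),
\end{align}
where
\begin{align}\label{defK}
\K_\alpha(\xi,\eta)=\int_0^\infty\big[H_{-\alpha}(\xi+\lambda)+H_{-\alpha}(\xi-\lambda)\big]H_\alpha(\eta+\lambda)\,d\lambda,
\qquad H_t(\xi)=e^{\frac23t^3+t\xi}\Ai(\xi+t^2).
\end{align}
This family connects the two classical Tracy--Widom laws \cite{Johansson,QR}: for each $x\in\R$,
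\begin{align}\label{limits}
\lim_{\alpha\to-\infty}F(x-\alpha^2,\alpha)=F_{\mathrm{GUE}}(x),\qquad
F(x,\alpha)\downarrow F_{\mathrm{GOE}}(4^{1/3}x)\quad\text{as }\alpha\uparrow+\infty .
\end{align}

\paragraph{The flat-to-Brownian distribution.} The Airy$_{1\to\mathrm{BM}}$ process is the process $\mathcal A_{2\to1,1,0}$ of \cite[Section 5]{BFS2}. Its one-point kernel is a rank one perturbation of $\K_\alpha$. Up to the choice of centering, its distribution function at the point $\alpha$ is
\begin{align}\label{defFB}
\FB(x,\alpha)=\det\big(1-\K^{\mathrm{BM}}_\alpha|_{[x,\infty)}\big),\qquad
\K^{\mathrm{BM}}_\alpha(\xi,\eta)=\K_\alpha(\xi,\eta)+H_{-\alpha}(\xi)\Big(1-2\int_\eta^\infty H_\alpha(\lambda)\,d\lambda\Big).
\end{align}
We take \eqref{defFB}, understood as a Fredholm series, as the definition of $\FB$.

\paragraph{Left tail asymptotics.} At the two ends of \eqref{limits} the left tails are known. As $x\to-\infty$,
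\begin{align}
\ln F_{\mathrm{GUE}}(x)&=-\frac{|x|^3}{12}-\frac18\ln|x|+\frac{\ln2}{24}+\zeta'(-1)+o(1),\label{GUE}\\
\ln F_{\mathrm{GOE}}(x)&=-\frac{|x|^3}{24}-\frac{|x|^{3/2}}{3\sqrt2}-\frac1{16}\ln|x|-\frac{11\ln2}{48}+\frac{\zeta'(-1)}2+o(1),\label{GOE}
\end{align}
where $\zeta$ is Riemann's zeta function. The constant in \eqref{GUE} was conjectured by Tracy and Widom \cite{TW1}. It was established by Deift, Its and Krasovsky \cite{DIK} and by Baik, Buckingham and DiFranco \cite{BBD}, who also proved \eqref{GOE}.

For other deterministic initial data, the work that we know of concerns the leading cubic term. Quastel and Remenik \cite{QRKP} explained heuristically how the cubic terms of \eqref{GUE} and \eqref{GOE} arise from the KP equation. Quastel and Rodriguez \cite[Section 7.3]{QRod} used that equation to obtain the cubic term for parabolic and asymptotically quadratic profiles. See also \cite{HLD} for large deviations of the Airy lines on the hydrodynamic scale. To our knowledge, the terms beyond the cubic order have not been obtained for $F$ or $\FB$ at any finite $\alpha$.

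\medskip
To state our results, we introduce the region
\begin{align*}
\mathcal D=\{(x,\alpha):\alpha\le0,\ x<-\alpha^2\}\cup\{(x,\alpha):\alpha\ge0,\ x<-2\alpha^2\}
\end{align*}
and the coordinates
\begin{align}\label{defab}
a=\frac{\sqrt{5|x|-\alpha^2}-3\alpha}{5},\qquad b=\frac{\sqrt{5|x|-\alpha^2}+2\alpha}{5}.
\end{align}
They map $\mathcal D$ diffeomorphically onto $(0,\infty)^2$, with inverse
\begin{align}\label{inverse}
x=-(a^2+2ab+2b^2),\qquad \alpha=b-a .
\end{align}
The large parameter of the problem is
\begin{align}\label{defN}
N=\frac{a^2b^{3/2}}{(a+b)^{1/2}}\asymp
\begin{cases}|x+\alpha^2|^{3/2},&\alpha\le0,\\ (x+2\alpha^2)^2|x|^{-1/2},&\alpha\ge0.\end{cases}
\end{align}

\begin{theorem}[Left tail of the half-flat distribution]\label{thm1}
As $N\to+\infty$, uniformly for $(x,\alpha)\in\mathcal D$,
\begin{align}\label{main}
F(x,\alpha)=\frac{2^{-1/6}e^{\zeta'(-1)}}{\big(a^2b^3(2a+3b)\big)^{1/24}}\exp\Big(-\mathcal I-\mathcal J+\bigO(N^{-1})\Big),
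\end{align}
where
\begin{align}\label{defIJ}
\mathcal I=\frac{16}3a^3b^3+6a^2b^4+4ab^5+\frac43b^6,\qquad \mathcal J=2ab^2+\frac43b^3 .
\end{align}
\end{theorem}

\begin{theorem}[Left tail of the flat-to-Brownian distribution]\label{thm2}
As $x\to-\infty$, uniformly for $\alpha/\sqrt{|x|}$ in compact subsets of $(-1,\frac1{\sqrt2})$,
\begin{align}\label{main2}
\FB(x,\alpha)=F(x,\alpha)\sqrt{\frac{2b}{a+4b}}\,\exp\Big(-\frac{a^3}3-3a^2b+\bigO(|x|^{-3/2})\Big).
\end{align}
\end{theorem}

The proofs are given in Sections \ref{sec:proof1} and \ref{sec:proof2}. At the junction of the two halves of the initial profile, that is, for $\alpha=0$, we have $a=b=\sqrt{|x|/5}$ and the theorems become
\begin{align*}
F(x,0)&=\Big(\frac54\Big)^{\frac1{12}}\frac{e^{\zeta'(-1)}}{|x|^{1/8}}\exp\Big(-\frac2{15}|x|^3-\frac{2}{3\sqrt5}|x|^{3/2}+\bigO(|x|^{-3/2})\Big),\\
\FB(x,0)&=\frac{2^{1/3}}{5^{5/12}}\,\frac{e^{\zeta'(-1)}}{|x|^{1/8}}\exp\Big(-\frac2{15}|x|^3-\frac{4}{3\sqrt5}|x|^{3/2}+\bigO(|x|^{-3/2})\Big).
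\end{align*}

\subsection{Applications to random growth}

\paragraph{Half-flat growth at a fixed position.} The function $F$ is the limiting one-point law for TASEP started from a half-line on which every second site is occupied \cite{BFS1}, and for point-to-half-line last passage percolation \cite{BZ}. If $\mathfrak h$ is the KPZ fixed point \cite{MQR} with initial data $0$ on $[0,\infty)$ and $-\infty$ elsewhere, then $F(x,\alpha)=\mathbb P(\mathfrak h(1,\alpha)\le x)$. Substituting \eqref{defab} into \eqref{defIJ} gives
\begin{align}
\mathcal I&=\frac2{15}|x|^3-\frac4{25}\alpha^2x^2+\frac{22}{125}\alpha^4|x|-\frac{632}{9375}\alpha^6+\frac{8\alpha}{3125}(5|x|-\alpha^2)^{5/2},\label{Ix}\\
\mathcal J&=\frac2{75}(5|x|-\alpha^2)^{3/2}+\frac25\alpha|x|-\frac{14}{75}\alpha^3 .\nonumber
\end{align}
Hence, for each fixed $\alpha\in\R$ and as $x\to-\infty$,
\begin{align*}
\ln F(x,\alpha)={}&-\frac2{15}|x|^3-\frac{8\sqrt5}{125}\alpha|x|^{5/2}+\frac4{25}\alpha^2x^2+\sqrt5\Big(\frac{4\alpha^3}{125}-\frac2{15}\Big)|x|^{3/2}-\Big(\frac{22\alpha^4}{125}+\frac{2\alpha}5\Big)|x|\\
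&+\sqrt5\Big(\frac{\alpha^2}{25}-\frac{3\alpha^5}{625}\Big)|x|^{1/2}-\frac18\ln|x|+\ln C_\alpha+\bigO(|x|^{-1/2}),
\end{align*}
where the multiplicative constant is
\begin{align*}
C_\alpha=\Big(\frac54\Big)^{\frac1{12}}\exp\Big(\zeta'(-1)+\frac{14}{75}\alpha^3+\frac{632}{9375}\alpha^6\Big).
\end{align*}

\paragraph{TASEP with one slow particle.} If the first particle of the half-flat TASEP jumps at rate $\frac12$, the limit is $\FB$ \cite{BFS2}. For fixed $\alpha$, Theorem \ref{thm2} gives
\begin{align*}
\ln\frac{\FB(x,\alpha)}{F(x,\alpha)}=-\frac{2\sqrt5}{15}|x|^{3/2}+\frac35\alpha|x|+\frac{\sqrt5}{25}\alpha^2|x|^{1/2}-\frac{12}{25}\alpha^3+\frac12\ln\frac25+\bigO(|x|^{-1/2}).
\end{align*}

\paragraph{A phase transition of order four.} The cubic coefficient $\frac2{15}$ does not depend on $\alpha$. It differs from the values $\frac1{12}$ and $\frac16$ at the two ends of \eqref{limits}, because the tail crosses over on the larger scale $|\alpha|\asymp\sqrt{|x|}$.

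\begin{corollary}\label{cor}
Fix $M>0$. As $x\to-\infty$, uniformly for $\alpha\ge\sqrt{|x|/2}-M|x|^{-1/4}$,
\begin{align}\label{flat}
\ln F(x,\alpha)=-\frac{|x|^3}6-\frac{\sqrt2}3|x|^{3/2}-\frac1{16}\ln|x|+\bigO(1).
\end{align}
Moreover, for $\tau>-1$ we have $|x|^{-3}\ln F(x,\tau\sqrt{|x|})\to-\Phi(\tau)$, where $\Phi(\tau)=\frac16$ for $\tau\ge\frac1{\sqrt2}$ and
\begin{align*}
\Phi(\tau)=\frac2{15}-\frac{4\tau^2}{25}+\frac{22\tau^4}{125}-\frac{632\tau^6}{9375}+\frac{8\tau}{3125}(5-\tau^2)^{5/2},\qquad -1<\tau<\frac1{\sqrt2}.
\end{align*}
At $\tau=\frac1{\sqrt2}$ the function $\Phi$ is $C^3$ but not $C^4$.
\end{corollary}

\begin{remark}
We do not identify the bounded term in \eqref{flat}. That range of parameters plays no role in the tail at fixed $\alpha$.
\end{remark}

\subsection{Consistency checks of Theorem \ref{thm1}}\label{sec:checks}
Let us write
\begin{align}\label{defE}
\mathcal E(x,\alpha)=-\mathcal I-\mathcal J-\frac1{24}\ln\big(a^2b^3(2a+3b)\big).
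\end{align}

\paragraph{Consistency with the GUE tail.} Fix $x_0<0$, put $x=x_0-\alpha^2$ and let $\alpha\to-\infty$. By \eqref{inverse}, $|x_0|=4ab+b^2$, so $a\to\infty$, $b\to0$ and $ab\to|x_0|/4$. Therefore
\begin{align}\label{EGUE}
N\to\frac{|x_0|^{3/2}}8,\qquad \mathcal E\to-\frac{|x_0|^3}{12}-\frac18\ln|x_0|+\frac5{24}\ln2 .
\end{align}
The constant in \eqref{GUE} is an input to our proof. The coefficients $\frac1{12}$ and $\frac18$ in \eqref{EGUE} are obtained independently, and they agree with \eqref{GUE}.

\paragraph{Consistency with the GOE tail.} From \eqref{inverse} and \eqref{defIJ},
\begin{align}\label{IGOE}
\mathcal I=\frac{|x|^3}6-\frac{a^4}6(a^2+6ab+18b^2),\qquad
\mathcal J=\frac{\sqrt2}3|x|^{3/2}+\bigO(a^2b)\quad\text{for }a\le b .
\end{align}
Take $a=K|x|^{-1/4}$ with $K>0$ fixed and let $x\to-\infty$. Then $b\sim\sqrt{|x|/2}$, and
\begin{align}\label{EGOE}
N\to\frac{K^2}{\sqrt2},\qquad \mathcal E=-\frac{|x|^3}6-\frac{\sqrt2}3|x|^{3/2}-\frac1{16}\ln|x|+\bigO(1).
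\end{align}
These are the three unbounded terms of $\ln F_{\mathrm{GOE}}(4^{1/3}x)$, although \eqref{GOE} is not used in the proof of Theorem \ref{thm1}.

\subsection{Outline of the proof}
The derivative $\partial_\alpha\K_\alpha$ has rank one. (A related rank one structure appears in the law of the polymer endpoint \cite{MFQR}.) Integrating in $\alpha$ factors $\K_\alpha$, and exchanging the two factors produces a kernel on $[-\alpha,\infty)$ in which $x$ is only a parameter. The new kernel is integrable in the sense of Its, Izergin, Korepin and Slavnov (IIKS) \cite{IIKS}. The idea of reaching an integrable kernel by passing to a dual variable has been used, with the Fourier transform, by Bertola and Cafasso \cite{BC}.

We analyze the resulting $2\times2$ Riemann--Hilbert (RH) problem by the method of Deift and Zhou \cite{DZ}. A differential identity in $x$ then gives $\ln F$ up to an unknown function of $\alpha$. To find this function, we integrate a second differential identity, in $\alpha$, until we reach a determinant whose constant is known, namely $F_{\mathrm{GUE}}$. This way of finding constants was used for other kernels by Bothner and Its \cite{BI} and by Charlier, Lenells and Mauersberger \cite{CLM}. Here the known case lies at $\alpha=-\infty$, so all estimates must be uniform in the ratio $a/b$.

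Finally, $\FB/F$ equals $1$ minus an integral of the resolvent kernel. The two terms cancel up to an exponentially small quantity. We carry out this cancellation exactly, by Cauchy's theorem, before inserting any asymptotics.

\subsection{Organization of the paper}
The integrable kernel and the RH problem are derived in Section \ref{sec:RH}, and the differential identities in Section \ref{sec:diff}. Section \ref{sec:steep} contains the steepest descent analysis, which we apply to the differential identities in Section \ref{sec:asym}. Theorem \ref{thm1} and Corollary \ref{cor} are proved in Section \ref{sec:proof1}, and Theorem \ref{thm2} in Section \ref{sec:proof2}.

\section{An integrable kernel and its RH problem}\label{sec:RH}
Throughout the paper, $\sigma_1,\sigma_2,\sigma_3$ are the Pauli matrices, $e_1,e_2$ is the standard basis of $\C^2$, fractional powers are principal, and
\begin{align*}
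s=-\alpha,\qquad \theta(t)=\frac23t^3+xt .
\end{align*}
We define
\begin{align*}
q(t;\eta)=\Ai(\eta+t^2),\qquad p(t;\eta)=t\Ai(\eta+t^2)-\Ai'(\eta+t^2),
\end{align*}
and abbreviate $p(t)=p(t;x)$, $q(t)=q(t;x)$.

\begin{proposition}\label{prop:L}
For all $x,\alpha\in\R$,
\begin{align}\label{defL}
F(x,\alpha)=\det\big(1-\LL|_{[s,\infty)}\big),\qquad \LL(t,t')=\frac{p(t)q(t')-q(t)p(t')}{t-t'} .
\end{align}
\end{proposition}

\begin{proof}
The Airy equation implies $\partial_tH_t=H_t''$. Hence $\Lambda(\lambda)=H_{-\alpha}(\xi+\lambda)+H_{-\alpha}(\xi-\lambda)$ satisfies $\partial_\alpha\Lambda=-\Lambda''$. Since $\Lambda'(0)=0$, we get
\begin{align*}
\partial_\alpha\K_\alpha(\xi,\eta)=\int_0^\infty\big[\Lambda(\lambda)H_\alpha''(\eta+\lambda)-\Lambda''(\lambda)H_\alpha(\eta+\lambda)\big]d\lambda=-2H_{-\alpha}(\xi)H_\alpha'(\eta).
\end{align*}
Moreover,
\begin{align*}
\K_\alpha(\xi,\eta)=e^{\alpha(\eta-\xi)}\int_0^\infty\big[\Ai(\xi+\alpha^2+\lambda)+e^{2\alpha\lambda}\Ai(\xi+\alpha^2-\lambda)\big]\Ai(\eta+\alpha^2+\lambda)\,d\lambda
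\end{align*}
tends to $0$ pointwise as $\alpha\to-\infty$. Thus $\K_\alpha(\xi,\eta)=\int_s^\infty\mathcal U(\xi,t)\mathcal V(t,\eta)\,dt$, where
\begin{align}\label{defUV}
\mathcal U(\xi,t)=e^{-\theta(t)}H_t(\xi)=e^{t(\xi-x)}q(t;\xi),\qquad
\mathcal V(t,\eta)=-2e^{\theta(t)}H_{-t}'(\eta)=2e^{-t(\eta-x)}p(t;\eta).
\end{align}
For $r\ge0$ and $t\in\R$ we have $|t|r\le\frac2{3\sqrt3}(r+t^2)^{3/2}$. By the decay of the Airy function,
\begin{align}\label{UVbound}
\mathcal U(x+r,t),\ \mathcal V(t,x+r)=\bigO\big(e^{-\frac14(r+t^2)^{3/2}}\big)
\end{align}
locally uniformly in $x$, and the same bound holds for the $x$-derivatives of these two functions. So $\mathcal U$ and $\mathcal V$ are Hilbert--Schmidt operators between $L^2(s,\infty)$ and $L^2(x,\infty)$, and $F=\det(1-\mathcal U\mathcal V)=\det(1-\mathcal V\mathcal U)$.

The relations $\partial_\eta q=tq-p$ and $\partial_\eta p=-tp-\eta q$ give
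\begin{align}\label{Weta}
\partial_\eta\big[p(t;\eta)q(t';\eta)-q(t;\eta)p(t';\eta)\big]=(t'-t)\big[p(t;\eta)q(t';\eta)+q(t;\eta)p(t';\eta)\big].
\end{align}
Consequently,
\begin{align*}
\partial_\eta\Big(e^{(t'-t)(\eta-x)}\big[p(t;\eta)q(t';\eta)-q(t;\eta)p(t';\eta)\big]\Big)=(t'-t)\,\mathcal V(t,\eta)\,\mathcal U(\eta,t').
\end{align*}
Integrating over $\eta>x$, we obtain
\begin{align}\label{VU}
\int_x^\infty\mathcal V(t,\eta)\,\mathcal U(\eta,t')\,d\eta=\LL(t,t'),\qquad t,t'\in\R,
\end{align}
which completes the proof.
\end{proof}

Let $\omega=e^{2\pi i/3}$. For $k\in\mathbb Z$, put $A_k(z)=\omega^{-k}\Ai(\omega^{-k}z)$ and
\begin{align*}
w_k(t)=\sqrt\pi\begin{pmatrix}tA_k(x+t^2)-A_k'(x+t^2)\\-2iA_k(x+t^2)\end{pmatrix}.
\end{align*}
These vectors are entire in $t$, and $w_{k+3}=w_k$. By the connection formula and the Wronskians in \cite[Section 9.2]{NIST},
\begin{align}\label{wrel}
w_{-1}+w_0+w_1=0,\qquad \det(w_0,-w_1)=\det(w_0,w_{-1})=1 .
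\end{align}
Apply the large argument expansions of $\Ai$ and $\Ai'$ \cite[Section 9.7]{NIST} at the point $(e^{-k\pi i/3}t)^2(1+xt^{-2})$. For $|k|\le3$, and as $t\to\infty$ in closed subsectors of $|\arg t-\frac{k\pi}3|<\frac\pi2$ with $|\arg t|\le\pi$, this gives
\begin{align}\label{wasym}
w_k(t)=\begin{cases}
(-i)^k\,t^{1/2}e^{-\theta(t)}\big(1-\frac{x^2}{4t}+\bigO(t^{-2}),\ -\frac it+\bigO(t^{-2})\big)^T,&k\text{ even},\\[2mm]
(-i)^{k+1}t^{-1/2}e^{\theta(t)}\big(-\frac{ix}{4t}+\bigO(t^{-2}),\ 1+\frac{x^2}{4t}+\bigO(t^{-2})\big)^T,&k\text{ odd}.
\end{cases}
\end{align}

With $f=w_0$ and $h=\frac1{2\pi i}(-f_2,f_1)^T$, we have $\LL(t,t')=f(t)^Th(t')/(t-t')$. The operator $1-\LL$ is invertible on $L^2(s,\infty)$, because $F(x,\alpha)\ge F_{\mathrm{GOE}}(4^{1/3}x)>0$. Define
\begin{align*}
\hat f=(1-\LL)^{-1}f,\qquad Y(t)=I-\int_s^\infty\frac{\hat f(t')h(t')^T}{t'-t}\,dt' .
\end{align*}
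The relation $\hat f=f+\LL\hat f$ extends $\hat f$ to an entire function, and $\hat f=Yf$. By the IIKS theory \cite{IIKS,DIZ}, we have $\det Y=1$ and $Y_+=Y_-(I-2\pi ifh^T)$ on $(s,\infty)$, and the resolvent $(1-\LL)^{-1}\LL$ has the kernel
\begin{align}\label{resolvent}
\mathcal R(t,t')=\frac{\det\big(\hat f(t'),\hat f(t)\big)}{2\pi i(t-t')} .
\end{align}
Here and below, $+$ denotes the left side of an oriented contour.

Let $c<s$ and $\psi\in(\frac\pi6,\frac\pi2)$; both will be chosen in Section \ref{sec:steep}. Consider the two pairs of rays
\begin{align*}
\Gamma_s=s+e^{\pm i\psi}\R_+,\qquad \Gamma_c=c+e^{\pm3\pi i/5}\R_+ .
\end{align*}
We orient $\Gamma_s$ towards $s$, $\Gamma_c$ away from $c$, and $\R$ from left to right. These contours cut the upper half-plane into three regions, which we call $\Omega_1,\Omega_2,\Omega_3$ from right to left. Let $\Omega_{-j}=\overline{\Omega_j}$ denote the mirror image of $\Omega_j$ in $\R$, and define
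\begin{align}\label{defPsi}
\Psi=Y\times\begin{cases}
(w_0,-w_1)&\text{in }\Omega_1,\\ (-w_{-1},-w_1)&\text{in }\Omega_2,\\ (-w_{-1},w_0)&\text{in }\Omega_3,
\end{cases}
\qquad
\Psi=Y\times\begin{cases}
(w_0,w_{-1})&\text{in }\Omega_{-1},\\ (-w_1,w_{-1})&\text{in }\Omega_{-2},\\ (-w_1,-w_0)&\text{in }\Omega_{-3}.
\end{cases}
\end{align}
We will use the matrices
\begin{align*}
J_0=\begin{pmatrix}0&1\\-1&0\end{pmatrix},\qquad J_u=\begin{pmatrix}1&1\\0&1\end{pmatrix},\qquad J_\ell=\begin{pmatrix}1&0\\1&1\end{pmatrix},\qquad Q=\frac1{\sqrt2}\begin{pmatrix}1&i\\i&1\end{pmatrix}.
\end{align*}
Note that $Q\sigma_3Q^{-1}=\sigma_2=-Q^{-1}\sigma_3Q$. The function $\Psi$ has determinant $1$ and solves the following problem.

\subsubsection*{RH problem for $\Psi$}
\begin{itemize}
\item[(a)] $\Psi$ is analytic in $\C\setminus((-\infty,s]\cup\Gamma_s\cup\Gamma_c)$.
\item[(b)] The jump $\Psi_-^{-1}\Psi_+$ equals $J_\ell$ on $\Gamma_s$, $J_0$ on $(c,s)$, $J_u$ on $\Gamma_c$, and $-J_\ell$ on $(-\infty,c)$.
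\item[(c)] $\Psi(t)=\big(I+\Psi_1t^{-1}+\bigO(t^{-2})\big)t^{\sigma_3/2}e^{-\theta(t)\sigma_3}$ as $t\to\infty$.
\item[(d)] $\Psi(t)=\bigO(\ln|t-s|)$ as $t\to s$, and $\Psi$ is bounded near $c$.
\end{itemize}
Indeed, $I-2\pi ifh^T$ maps a vector $w$ to $w-\det(w_0,w)w_0$. By \eqref{wrel} it maps $(w_0,-w_1)$ to $(w_0,w_{-1})$, so $\Psi$ has no jump on $(s,\infty)$. The jumps in (b) follow from $w_{-1}+w_0+w_1=0$. For (c), use \eqref{wasym} with the pairs of indices $\pm(0,1)$, $\pm(2,1)$, $\pm(2,3)$ for the two columns in $\Omega_{\pm1}$, $\Omega_{\pm2}$, $\Omega_{\pm3}$. This also shows that
\begin{align}\label{Psi1}
\tr(\Psi_1\sigma_3)=\int_s^\infty\hat f(t)^T\sigma_3h(t)\,dt-\frac{x^2}2 .
\end{align}

\section{Differential identities in $x$ and $\alpha$}\label{sec:diff}

\begin{lemma}[Differential identities]\label{lem:diff}
For all $x,\alpha\in\R$,
\begin{align}
\partial_x\ln F(x,\alpha)&=\frac{x^2}2+\tr(\Psi_1\sigma_3),\label{diffx}\\
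\partial_\alpha\ln F(x,\alpha)&=-\frac1{2\pi i}\det\big(\hat f(s),\hat f'(s)\big).\label{diffalpha}
\end{align}
Moreover, $\hat f=\Psi e_1$ on $(s,\infty)$.
\end{lemma}

\begin{proof}
By \eqref{UVbound} and \eqref{VU}, the operator $\LL$ is differentiable in $x$ in trace norm. By \eqref{Weta},
\begin{align*}
\partial_x\LL(t,t')=-p(t)q(t')-q(t)p(t')=-f(t)^T\sigma_3h(t').
\end{align*}
Hence $\partial_x\ln F=-\tr\big((1-\LL)^{-1}\partial_x\LL\big)=\int_s^\infty\hat f^T\sigma_3h\,dt$, and \eqref{diffx} follows from \eqref{Psi1}. The kernel $\LL$ does not depend on $s$, so $\partial_s\ln F=\mathcal R(s,s)$. Together with \eqref{resolvent} this gives \eqref{diffalpha}. The last assertion follows from \eqref{defPsi}.
\end{proof}

\section{Steepest descent analysis}\label{sec:steep}
From now on $(x,\alpha)\in\mathcal D$, so that $s=a-b$. We set
\begin{align*}
c=s-2a=-a-b,\qquad \psi=\begin{cases}2\pi/5,&3b\le2a,\\2\pi/9,&3b>2a,\end{cases}\qquad
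\delta=\frac{ab}{a+b},\qquad \kappa=\Big(\frac\delta a\Big)^{1/4},\qquad v=t-s .
\end{align*}
Then $\delta\le\min\{a,b\}$, $\kappa\le1$ and $N=a^{3/2}b\,\delta^{1/2}$. In Sections \ref{sec:steep} and \ref{sec:asym}, the implied constants in all estimates involving $N$, $\delta$ or $\kappa$ are independent of $a$ and $b$.

\subsection{The $g$-function}
Define
\begin{align}\label{defg}
g(t)=\frac23(v-3b)\,v^{1/2}(v+2a)^{3/2}.
\end{align}
This function is analytic in $\C\setminus[c,s]$, and $g_++g_-=0$ on $(c,s)$. By \eqref{inverse},
\begin{align}\label{thetav}
\theta(t)-\theta(s)=\frac23v^3+2(a-b)v^2+(a^2-6ab)v .
\end{align}
Expanding \eqref{defg} at infinity, we find
\begin{align}\label{gexp}
g(t)=\theta(t)-\theta(s)+g_0+\frac{g_1}t+\bigO(t^{-2}),\qquad g_0=-\frac{a^3}3-3a^2b,\qquad g_1=\frac{a^4}4+a^3b .
\end{align}

\begin{lemma}\label{lem:sign}
We have $\re g\le-|g|/6$ on $\Gamma_s\cup(-\infty,c)$ and $\re g\ge|g|/6$ on $\Gamma_c$. Furthermore, $\re g\ge0$ on $c+i\R$.
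\end{lemma}

\begin{proof}
On $(-\infty,c)$ the function $g$ is negative. By symmetry, it remains to consider the upper half-plane.

Let $\arg v=\psi$, and put $\phi_1=\arg(v-3b)\in(\psi,\pi)$ and $\phi_2=\arg(v+2a)\in(0,\psi)$. Then
\begin{align*}
\arg g=\phi_1+\tfrac12\psi+\tfrac32\phi_2\in\big(\tfrac32\psi,\ \pi+2\psi\big),\qquad
\arg(v-2a)+\phi_2=\arg(v^2-4a^2)\in(2\psi,\pi).
\end{align*}
If $3b\le2a$, then $\phi_1+\phi_2<\pi$, so $\arg g\in(\frac32\psi,\pi+\psi)=(\frac{3\pi}5,\frac{7\pi}5)$. If $3b>2a$, then $\phi_1+\phi_2>2\psi$, so $\arg g\in(\frac52\psi,\pi+2\psi)=(\frac{5\pi}9,\frac{13\pi}9)$. Since $\cos\frac{4\pi}9>\frac16$, this proves the claim on $\Gamma_s$.

If $\arg(t-c)=\phi\in(0,\pi)$, then $\arg v$ and $\arg(v-3b)$ lie in $(\phi,\pi)$, so $\arg g\in(3\phi,\frac32\pi+\frac32\phi)$. This interval is $(\frac{9\pi}5,\frac{12\pi}5)$ for $\phi=\frac{3\pi}5$ and $(\frac{3\pi}2,\frac{9\pi}4)$ for $\phi=\frac\pi2$. The remaining claims follow.
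\end{proof}

We now define
\begin{align}\label{defS}
S(t)=GD\,\Psi(t)e^{g(t)\sigma_3},\qquad G=\kappa^{\sigma_3}Q,\qquad D=(2/a)^{\sigma_3/2}e^{(\theta(s)-g_0)\sigma_3}.
\end{align}
The jump of $S$ on $(c,s)$ is $J_0$. Its other jumps are those of $\Psi$, with the lower left entries multiplied by $e^{2g}$ and the upper right entries by $e^{-2g}$.

\subsection{Global parametrix}
Let
\begin{align}\label{defPinf}
\Pinf(t)=\Big(\frac\kappa{\beta(t)}\Big)^{\sigma_3}Q\,d(t)^{\sigma_3}=G\,\beta(t)^{\sigma_2}d(t)^{\sigma_3},\qquad
\beta(t)=\Big(\frac{t-s}{t-c}\Big)^{1/4},\qquad d(t)=\frac{\sqrt{t-s}+\sqrt{t-c}}{\sqrt{2a}} .
\end{align}
On $(c,s)$ we have $\beta_+=i\beta_-$ and $d_+d_-=1$, while $d_+=-d_-$ on $(-\infty,c)$. Hence $\Pinf$ has the jump $J_0$ on $(c,s)$ and the jump $-I$ on $(-\infty,c)$. Also $|d|\ge1$, and
\begin{align}\label{dexp}
d(t)=\sqrt{2t/a}\,\Big(1+\frac b{2t}+\bigO(t^{-2})\Big),\qquad t\to\infty .
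\end{align}
By \eqref{gexp}, \eqref{defS} and \eqref{dexp}, $S(\Pinf)^{-1}\to I$ at infinity.

\subsection{Local parametrices}
We use the Bessel model solution $\Phi_{\mathrm{Be}}$ of order $0$ \cite[Section 6]{KMVV} and the Airy model solution $\Phi_{\mathrm{Ai}}$ \cite[Section 7]{DKMVZ}, both normalized to have determinant $1$. Each has the jump $J_0$ on $(-\infty,0)$, and the jump $J_\ell$ on two curves oriented towards $0$, one in each half-plane. In addition, $\Phi_{\mathrm{Ai}}$ has the jump $J_u$ on $(0,\infty)$. At the origin, $\Phi_{\mathrm{Ai}}$ is bounded and $\Phi_{\mathrm{Be}}=\bigO(\ln|z|)$. As $z\to\infty$,
\begin{align}
\Phi_{\mathrm{Be}}(z)&=(\pi y)^{-\sigma_3/2}Q\Big(I-\frac{\sigma_3+2i\sigma_1}{8y}+\bigO(y^{-2})\Big)e^{y\sigma_3},&y&=2z^{1/2},\label{Be}\\
\Phi_{\mathrm{Ai}}(z)&=z^{-\sigma_3/4}Q\Big(I+\frac{\sigma_3+6i\sigma_1}{72y}+\bigO(y^{-2})\Big)e^{-y\sigma_3},&y&=\tfrac23z^{3/2}.\label{Ai}
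\end{align}
The two curves can be moved by analytic continuation. The expansions remain uniformly valid as long as the curves stay in closed subsectors of $0<|\arg z|<\pi$ for $\Phi_{\mathrm{Be}}$, and of $\frac\pi3<|\arg z|<\pi$ for $\Phi_{\mathrm{Ai}}$. For $z>0$,
\begin{align}\label{Becol}
\Phi_{\mathrm{Be}}(z)e_1=\begin{pmatrix}I_0(2\sqrt z)\\2\pi i\sqrt z\,I_0'(2\sqrt z)\end{pmatrix}=\begin{pmatrix}1+z+\bigO(z^2)\\2\pi iz+\bigO(z^2)\end{pmatrix},\qquad z\to0,
\end{align}
where $I_0$ is the modified Bessel function.

Consider the disks $\DD_s=\{|t-s|<\epsilon\delta\}$ and $\DD_c=\{|t-c|<\epsilon a\}$, and the local variables
\begin{align}\label{defz}
z_s(t)=8a^3b^2\,v\Big(1-\frac v{3b}\Big)^2\Big(1+\frac v{2a}\Big)^3,\qquad z_c(t)=(c-t)(3b-v)^{2/3}(-v)^{1/3}.
\end{align}
In its disk, each of these is a linear function times an analytic factor $1+\bigO(\epsilon)$, uniformly in $a$ and $b$. We fix a small absolute constant $\epsilon$ such that both maps are conformal and the arguments of these factors are at most $\frac\pi{30}$ in absolute value. The images of $\Gamma_s$ and $\Gamma_c$ are then admissible curves for $\Phi_{\mathrm{Be}}$ and $\Phi_{\mathrm{Ai}}$, respectively. In both disks, the variable $y$ of \eqref{Be}--\eqref{Ai} equals $-g$. Define
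\begin{align}
P&=E\,\Phi_{\mathrm{Be}}(z_s)e^{g\sigma_3},&E&=\Pinf Q^{-1}(-\pi g)^{\sigma_3/2},&&t\in\DD_s,\label{Ps}\\
P&=\pm\tilde E\,\Phi_{\mathrm{Ai}}(z_c)J_0e^{g\sigma_3},&\tilde E&=\pm\Pinf J_0^{-1}Q^{-1}z_c^{\sigma_3/4},&&t\in\DD_c,\ \pm\im t>0 .\nonumber
\end{align}
The functions $E$ and $\tilde E$ have no jumps and at most square root singularities, so they are analytic. In $\DD_s$, the jumps of $P$ clearly agree with those of $S$. The same is true in $\DD_c$, because $z_c$ exchanges the two half-planes and $J_0^{-1}XJ_0=(X^{-1})^T$ whenever $\det X=1$.

On the two circles, \eqref{Be} and \eqref{Ai} give
\begin{align}\label{match}
P(\Pinf)^{-1}=I+\Delta+\Pinf\bigO(g^{-2})(\Pinf)^{-1},\qquad
\Delta=\Pinf\,\frac{\sigma_3+im\sigma_1}{ng}\,(\Pinf)^{-1},
\end{align}
where $(m,n)=(2,8)$ for $\DD_s$ and $(m,n)=(6,72)$ for $\DD_c$. The function $\Delta$ is meromorphic in each disk, since $J_0$ anticommutes with $\sigma_1$ and $\sigma_3$, and $g_+=-g_-$ on $(c,s)$.

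\subsection{The small norm problem}
Let $R=SP^{-1}$ in the two disks and $R=S(\Pinf)^{-1}$ elsewhere. The singularities of $R$ at $s$ and $c$ are removable. Its jump contour $\Sigma$ consists of the two circles, oriented clockwise, and the five rays $(\Gamma_s\cup\Gamma_c\cup(-\infty,c))\setminus(\DD_s\cup\DD_c)$. As $t\to\infty$, we have $R(t)=I+R_1t^{-1}+\bigO(t^{-2})$.

\begin{proposition}\label{prop:R}
As $N\to\infty$, uniformly in $\mathcal D$,
\begin{align*}
R_1=\Res_{t=s}\Delta+\Res_{t=c}\Delta+\bigO(\delta N^{-2}),\qquad R(s)=I+\bigO(N^{-1}),\qquad R'(s)=\bigO(\delta^{-1}N^{-1}).
\end{align*}
\end{proposition}

\begin{proof}
Write $R_+=R_-(I+W)$ on $\Sigma$, and set $\Delta=0$ on the rays.

On $\partial\DD_s$ we have $|g|\asymp N$, $|\beta|\asymp\kappa$ and $|d|\asymp1$. Thus $\Pinf=\bigO(1)$, and \eqref{match} gives $W=\bigO(N^{-1})$ and $W-\Delta=\bigO(N^{-2})$. This circle has length $\asymp\delta$.

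On $\partial\DD_c$ we have $|g|\asymp a^2(a+b)=\kappa^{-6}N$ and $|\beta|\asymp|d|\asymp1$. Thus $\Pinf=\bigO(\kappa^{-1})$, $W=\bigO(\kappa^4N^{-1})$ and $W-\Delta=\bigO(\kappa^{10}N^{-2})$. This circle has length $\asymp\kappa^{-4}\delta$.

On the rays we have $|v|\ge\epsilon\delta$, $|v+2a|\ge\epsilon a$ and $|v-3b|\ge3b\sin\psi$. It follows that
\begin{align*}
|g|\gtrsim N(|v|/\delta)^{1/2},\qquad 1\lesssim|\beta/\kappa|^4=\frac{a|v|}{\delta|v+2a|}\lesssim\frac{|v|}\delta,\qquad 1\le|d|^2\lesssim\frac{|v|}\delta .
\end{align*}
By Lemma \ref{lem:sign}, $W=\bigO\big((|v|/\delta)^{3/2}e^{-c_0N(|v|/\delta)^{1/2}}\big)$ there, with an absolute constant $c_0>0$.

Altogether,
\begin{align*}
\|W\|_{L^\infty}=\bigO(N^{-1}),\qquad \|W\|_{L^1}=\bigO(\delta N^{-1}),\qquad \|W\|_{L^2}^2+\|W-\Delta\|_{L^1}=\bigO(\delta N^{-2}).
\end{align*}
Since $\Sigma$ is a union of seven circles and rays, the norms of its Cauchy operators on $L^2(\Sigma)$ are bounded by an absolute constant. Small norm theory \cite[Section 7]{DKMVZ} therefore gives $\|R_--I\|_{L^2}=\bigO(\|W\|_{L^2})$ and
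\begin{align*}
R(t)=I+\frac1{2\pi i}\int_\Sigma\frac{R_-(t')W(t')}{t'-t}\,dt' .
\end{align*}
By the Cauchy--Schwarz inequality, $\|R_-W-\Delta\|_{L^1}=\bigO(\delta N^{-2})$. The formula for $R_1=-\frac1{2\pi i}\int_\Sigma R_-W\,dt$ follows. The other two estimates hold because $s$ is at distance $\epsilon\delta$ from $\Sigma$.
\end{proof}

\section{Asymptotics of the differential identities}\label{sec:asym}
By \eqref{inverse},
\begin{align}\label{partials}
\partial_x=-\frac{\partial_a+\partial_b}{2(2a+3b)},\qquad \partial_\alpha=\frac{(a+b)\partial_b-(a+2b)\partial_a}{2a+3b}.
\end{align}
Applying these operators to \eqref{defE}, we obtain
\begin{align}
\partial_x\mathcal E&=4a^2b^2+4ab^3+2b^4+b+\frac{a^2+3ab+b^2}{8ab(2a+3b)^2},\label{Ex}\\
\partial_\alpha\mathcal E&=-8a^3b^2-2ab+\bigO(\delta^{-1}).\label{Ealpha}
\end{align}

\subsection{Asymptotics of the identity in $x$}
\begin{proposition}\label{prop:x}
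As $N\to\infty$, uniformly in $\mathcal D$, we have $\partial_x\ln F=\partial_x\mathcal E+\bigO\big(\sqrt{a\delta}\,N^{-2}\big)$.
\end{proposition}

\begin{proof}
Outside the disks, $G^{-1}RG\,\beta^{\sigma_2}=D\Psi e^{g\sigma_3}d^{-\sigma_3}$. We compare the coefficients of $t^{-1}$ using \eqref{gexp} and \eqref{dexp}, and take the trace against $\sigma_3$. Since $D$ is diagonal and $\tr(\sigma_2\sigma_3)=0$,
\begin{align*}
\tr(G^{-1}R_1G\sigma_3)=\tr(\Psi_1\sigma_3)+2g_1-b .
\end{align*}
We have $G\sigma_3G^{-1}=\bigO(\kappa^{-2})$ and $\kappa^{-2}\delta=\sqrt{a\delta}$. So \eqref{diffx} and Proposition \ref{prop:R} yield
\begin{align}\label{xres}
\partial_x\ln F=\frac{x^2}2-2g_1+b+\Big(\Res_{t=s}+\Res_{t=c}\Big)\tr(G^{-1}\Delta G\sigma_3)+\bigO\big(\sqrt{a\delta}\,N^{-2}\big).
\end{align}
Here $\frac{x^2}2-2g_1=4a^2b^2+4ab^3+2b^4$.

To compute the residues, put $r=\sqrt{t-s}\,\sqrt{t-c}$. Then
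\begin{align*}
\beta^{-\sigma_2}\sigma_3\beta^{\sigma_2}=\sigma_3\beta^{2\sigma_2}=\frac{(v+a)\sigma_3+ia\sigma_1}r,\qquad
\tr\big(\sigma_1d^{\sigma_3}\sigma_1d^{-\sigma_3}\big)=d^2+d^{-2}=\frac{2(v+a)}a .
\end{align*}
By \eqref{defPinf} and \eqref{match}, it follows that
\begin{align*}
\tr(G^{-1}\Delta G\sigma_3)=\frac{2(1-m)}n\,\varrho(v),\qquad \varrho(v)=\frac{v+a}{rg}=\frac{3(v+a)}{2v(v-3b)(v+2a)^2}.
\end{align*}
The residues of $\varrho$ at $v=0$ and $v=-2a$ are $-\frac1{8ab}$ and $\frac{9b}{8a(2a+3b)^2}$. The corresponding values of $2(1-m)/n$ are $-\frac14$ and $-\frac5{36}$. Hence the residues in \eqref{xres} add up to
\begin{align*}
\frac1{32ab}-\frac{5b}{32a(2a+3b)^2}=\frac{a^2+3ab+b^2}{8ab(2a+3b)^2}.
\end{align*}
Comparison with \eqref{Ex} finishes the proof.
\end{proof}

\subsection{Asymptotics of the identity in $\alpha$}
\begin{proposition}\label{prop:alpha}
As $N\to\infty$, uniformly in $\mathcal D$, we have $\partial_\alpha\ln F=\partial_\alpha\mathcal E+\bigO(\delta^{-1})$.
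\end{proposition}

\begin{proof}
On $(s,s+\epsilon\delta)$, Lemma \ref{lem:diff}, \eqref{defS} and \eqref{Ps} give
\begin{align}\label{fhatlocal}
GD\hat f=RE\,\Phi_{\mathrm{Be}}(z_s)e_1 .
\end{align}
All the matrices here have determinant $1$. By \eqref{Becol},
\begin{align}\label{three}
\det\big(\hat f(s),\hat f'(s)\big)=2\pi i\,z_s'(s)+\det(Ee_1,E'e_1)\big|_{t=s}+\det(Ee_1,R^{-1}R'Ee_1)\big|_{t=s}.
\end{align}
By \eqref{defz}, $z_s'(s)=8a^3b^2$. Next, $E=(\kappa/\beta)^{\sigma_3}d^{\sigma_2}(-\pi g)^{\sigma_3/2}$ and $d^{\sigma_2}=(\sqrt{t-c}+\sigma_2\sqrt{t-s})/\sqrt{2a}$. Therefore
\begin{align}\label{Ecol}
Ee_1=E_{11}\begin{pmatrix}1\\i\kappa^{-2}\frac v{v+2a}\end{pmatrix},\qquad
E_{11}=\frac\kappa\beta\Big(\frac{-\pi g\,(v+2a)}{2a}\Big)^{1/2},\qquad
E_{11}(s)=\kappa\sqrt{8\pi a^2b}=\sqrt{8\pi N}.
\end{align}
The second term in \eqref{three} is thus $E_{11}(s)^2\,i\kappa^{-2}/(2a)=4\pi i\,ab$. By Proposition \ref{prop:R}, the third term is $\bigO(N\cdot\delta^{-1}N^{-1})$. Hence \eqref{diffalpha} gives $\partial_\alpha\ln F=-8a^3b^2-2ab+\bigO(\delta^{-1})$, which agrees with \eqref{Ealpha}.
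\end{proof}

\section{Proof of Theorem \ref{thm1}}\label{sec:proof1}
Let $N_0$ be an absolute constant such that Propositions \ref{prop:x} and \ref{prop:alpha} apply whenever $N\ge N_0$.

\paragraph{Integration in $x$.} Fix $\alpha$ and let $x$ decrease to $-\infty$. By \eqref{partials}, $a$ and $b$ increase at the same rate. Along this path,
\begin{align*}
\frac{d\ln N}{da}=\frac2a+\frac3{2b}-\frac1{a+b}\ge\frac1a+\frac1b=\frac1\delta,\qquad \Big|\frac{dx}{da}\Big|\le6(a+b).
\end{align*}
In particular, $N$ increases, and it tends to infinity. Since $(a+b)\sqrt{a\delta}=N/\delta$, we have
\begin{align*}
\frac{\sqrt{a\delta}}{N^2}\,|dx|\le\frac{6\,da}{\delta N}\le\frac{6\,dN}{N^2}.
\end{align*}
The error in Proposition \ref{prop:x} is therefore integrable. So $\ln F-\mathcal E$ has a finite limit $C(\alpha)$ as $x\to-\infty$, and there is an absolute constant $K_0$ such that
\begin{align}\label{uniform}
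|\ln F(x,\alpha)-\mathcal E(x,\alpha)-C(\alpha)|\le\frac{K_0}N\qquad\text{whenever }N\ge N_0 .
\end{align}

\paragraph{Integration in $\alpha$.} Fix $\alpha_1<\alpha_2$. As $x\to-\infty$, both $N$ and $\delta$ tend to infinity uniformly for $\alpha\in[\alpha_1,\alpha_2]$. We integrate the estimate of Proposition \ref{prop:alpha} over this interval and let $x\to-\infty$. This gives $C(\alpha_1)=C(\alpha_2)$, so $C(\alpha)=C$ is a constant.

\paragraph{Evaluation of the constant.} Fix $x_0<0$ with $|x_0|^{3/2}>8N_0$. We put $x=x_0-\alpha^2$ in \eqref{uniform} and let $\alpha\to-\infty$. By \eqref{limits} and \eqref{EGUE},
\begin{align*}
\Big|\ln F_{\mathrm{GUE}}(x_0)+\frac{|x_0|^3}{12}+\frac18\ln|x_0|-\frac5{24}\ln2-C\Big|\le\frac{8K_0}{|x_0|^{3/2}}.
\end{align*}
Letting $x_0\to-\infty$ and using \eqref{GUE}, we find $C=\zeta'(-1)-\frac16\ln2$. With this value, \eqref{uniform} is the statement of Theorem \ref{thm1}. \hfill$\square$

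\begin{proof}[Proof of Corollary \ref{cor}]
Choose $K\ge M$ with $K^2>\sqrt2N_0$. For large $|x|$, let $\alpha_*$ be the value of $\alpha$ for which $a=K|x|^{-1/4}$. Since $b<\sqrt{|x|/2}$, we have $\alpha_*=b-a<\sqrt{|x|/2}-M|x|^{-1/4}$. For $\alpha\ge\alpha_*$, monotonicity in \eqref{defF} gives
\begin{align*}
F_{\mathrm{GOE}}(4^{1/3}x)\le F(x,\alpha)\le F(x,\alpha_*).
\end{align*}
Now \eqref{flat} follows from \eqref{GOE}, \eqref{EGOE} and \eqref{uniform}. The formula for $\Phi$ follows from \eqref{flat}, Theorem \ref{thm1} and \eqref{Ix}. Finally, \eqref{IGOE} and \eqref{partials} show that $\frac16-\Phi(\tau)\sim\frac8{27}\big(\frac1{\sqrt2}-\tau\big)^4$ as $\tau\uparrow\frac1{\sqrt2}$, which proves the last assertion.
\end{proof}

\section{Proof of Theorem \ref{thm2}}\label{sec:proof2}

\subsection{An exact formula for $\FB/F$}
For $j=1,2$, define
\begin{align}\label{defphi}
\varphi_j(t)=\frac{e^{\theta(s)-\theta(t)}}{2\pi i(t-s)}\det\big(\hat f(s),\Psi(t)e_j\big).
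\end{align}
Note that $\varphi_1$ has no jump on $\Gamma_c$, and $\varphi_2$ has no jump on $\Gamma_s$.

\begin{lemma}\label{lem:ratio}
We have
\begin{align}\label{ratio}
\frac{\FB(x,\alpha)}{F(x,\alpha)}=\int_{-\infty}^c\varphi_{2,+}(t)\,dt+\int_{\Gamma_c}\varphi_1(t)\,dt .
\end{align}
\end{lemma}

\begin{proof}
Put $\mu_\tau(\eta)=1-2\int_\eta^\infty H_\tau(\lambda)\,d\lambda$, so that $\partial_\tau\mu_\tau=2H_\tau'$. The Airy integral gives $H_\tau(\eta)=\frac1{2\pi i}\int e^{z^3/3+\tau z^2-\eta z}dz$. For $\tau>0$ the contour can be moved to the imaginary axis. In the integral for $\mu_\tau$ this produces half a residue at $0$, and we obtain
\begin{align*}
\mu_\tau(\eta)=\frac1\pi\int_\R\sin\Big(\frac{k^3}3+k\eta\Big)e^{-\tau k^2}\frac{dk}k,\qquad
H_\tau'(\eta)=-\frac1{2\pi}\int_\R k\sin\Big(\frac{k^3}3+k\eta\Big)e^{-\tau k^2}dk .
\end{align*}
Thus $\mu_\tau(\eta)\to0$ as $\tau\to+\infty$, and $H_\tau'(\eta)=\bigO\big((1+|\eta|)\tau^{-3/2}\big)$ for $\tau\ge1$. By \eqref{defUV},
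\begin{align}\label{mu}
\mu_\alpha(\eta)=-2\int_\alpha^\infty H_\tau'(\eta)\,d\tau=\int_{-\infty}^se^{-\theta(t)}\mathcal V(t,\eta)\,dt .
\end{align}

The kernel $\K_\alpha^{\mathrm{BM}}$ becomes trace class after conjugation by $e^\xi$. Since $H_{-\alpha}=e^{\theta(s)}\mathcal U(\cdot,s)$, the determinant formula for a rank one perturbation gives
\begin{align*}
\frac{\FB}F=1-e^{\theta(s)}\int_x^\infty\mu_\alpha(\eta)\nu(\eta)\,d\eta,\qquad
\nu=(1-\mathcal U\mathcal V)^{-1}\mathcal U(\cdot,s)=\mathcal U(\cdot,s)+\int_s^\infty\mathcal U(\cdot,t')\mathcal R(t',s)\,dt' .
\end{align*}
By \eqref{VU}, for all real $t$,
\begin{align*}
\int_x^\infty\mathcal V(t,\eta)\nu(\eta)\,d\eta=\LL(t,s)+\int_s^\infty\LL(t,t')\mathcal R(t',s)\,dt'=\mathcal R(t,s),
\end{align*}
where $\mathcal R(t,s)$ is given by \eqref{resolvent}. The last equality is the resolvent identity if $t>s$, and it extends to all $t$ because both sides are entire. The function $\nu$ decays superexponentially by \eqref{UVbound}. Hence we may insert \eqref{mu} and use Fubini's theorem to get
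\begin{align}\label{ratio0}
\frac{\FB}F=1-\int_{-\infty}^s\varphi(t)\,dt,\qquad \varphi(t)=e^{\theta(s)-\theta(t)}\mathcal R(t,s).
\end{align}

We now apply Cauchy's theorem to $\varphi_2$. This function is analytic off $(-\infty,s]\cup\Gamma_c$, and it is $\bigO(|t|^{-3/2})$ at infinity. Near $s$ we have $\det(\hat f(t),\Psi(t)e_2)=1$ by \eqref{wrel}, so
\begin{align*}
\varphi_2(t)=\frac1{2\pi i(t-s)}+\bigO(\ln|t-s|).
\end{align*}
By \eqref{wrel} and \eqref{defPsi}, the jump $\varphi_{2,+}-\varphi_{2,-}$ equals $\varphi$ on $(c,s)$, $2\varphi$ on $(-\infty,c)$, and $\varphi_1$ on $\Gamma_c$. The integral of $\varphi_2$ over a large circle tends to zero, and therefore
\begin{align*}
1=\int_c^s\varphi\,dt+2\int_{-\infty}^c\varphi\,dt+\int_{\Gamma_c}\varphi_1\,dt .
\end{align*}
We substitute this into \eqref{ratio0}. Since $\varphi=\varphi_{2,+}$ on $(-\infty,c)$, the lemma follows.
\end{proof}

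\subsection{Asymptotics of $\FB/F$}
Under the assumption of Theorem \ref{thm2}, the ratio $a/b$ stays in a compact subset of $(0,\infty)$. Thus $a\asymp b\asymp\delta\asymp|x|^{1/2}$, $\kappa\asymp1$ and $N\asymp g_1/a\asymp|x|^{3/2}$. The jumps of $R$ are analytic and $\Sigma$ can be slightly deformed on the scale $a$. So the estimate $R=I+\bigO(N^{-1})$ holds uniformly up to the contour, as in \cite[Section 7]{DKMVZ}. By \eqref{fhatlocal} and \eqref{Ecol},
\begin{align}\label{fhats}
GD\hat f(s)=\kappa\sqrt{8\pi a^2b}\,\big(e_1+\bigO(N^{-1})\big).
\end{align}

For $t\le c$ we use the variable $u=a/(s-t)\in(0,\frac12]$, and we put $\chi=g(t)-\theta(t)+\theta(s)$. Write $(1-2u)^{3/2}=1-3u+\sum_{k\ge2}\gamma_ku^k$; all the coefficients $\gamma_k$ are positive. By \eqref{defg} and \eqref{thetav},
\begin{align*}
\chi=-\frac23\sum_{k\ge0}\big(a^3\gamma_{k+3}+3a^2b\,\gamma_{k+2}\big)u^k .
\end{align*}
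Consequently,
\begin{align}\label{chi}
\chi=g_0-\frac{g_1}au+\bigO(Nu^2)\qquad\text{and}\qquad \chi\le g_0-\frac{g_1}au,\qquad 0<u\le\frac12 .
\end{align}

\paragraph{The main contribution.} For $t<c-\epsilon a$ we have $GD\Psi_+e_2=e^gR_+\Pinf_+e_2$. Both entries of $\Pinf_+e_2$ are of the same order, and the second one is
\begin{align*}
\frac{\beta}{\sqrt2\,\kappa\,d_+}=\frac{\beta\sqrt a}{i\kappa(\sqrt{s-t}+\sqrt{c-t})}.
\end{align*}
By \eqref{defphi} and \eqref{fhats}, it follows that
\begin{align*}
\int_{-\infty}^{c-\epsilon a}\varphi_{2,+}\,dt=\sqrt{\frac{2a^2b}\pi}\int_0^{\frac1{2+\epsilon}}\frac{e^{\chi}\,\big(1+\bigO(N^{-1})\big)}{(1-2u)^{1/4}(1+\sqrt{1-2u})}\,\frac{du}{\sqrt u}.
\end{align*}
By \eqref{chi} and Laplace's method at $u=0$, the right-hand side equals
\begin{align}\label{mainterm}
\sqrt{\frac{2a^2b}\pi}\cdot\frac12\sqrt{\frac{\pi a}{g_1}}\;e^{g_0}\big(1+\bigO(N^{-1})\big)=\sqrt{\frac{2b}{a+4b}}\;e^{g_0}\big(1+\bigO(N^{-1})\big).
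\end{align}

\paragraph{The remaining contributions.} In $\DD_c$, the matrix $S=RP$ is bounded by a fixed power of $N$. By \eqref{chi}, the integral of $\varphi_{2,+}$ over $(c-\epsilon a,c)$ is therefore $\bigO(e^{g_0-c_1N})$ for some $c_1>0$.

It remains to estimate the integral over $\Gamma_c$. In the sectors $\frac\pi2\le|\arg(t-c)|\le\frac{3\pi}5$, the function $\varphi_1$ is analytic and is $\bigO(|e^{-2\theta}|)$ at infinity. Moreover, $\re\theta$ grows at least quadratically there, because $c<0$. We may thus rotate $\Gamma_c$ onto the two vertical rays from $c$. On these rays, $\re\theta(c\pm ir)=\theta(c)+2(a+b)r^2$, and $\re g\ge0$ by Lemma \ref{lem:sign}. Using also \eqref{chi} at $u=\frac12$, where $g=0$, we find
\begin{align*}
\big|e^{\theta(s)-\theta(t)-g(t)}\big|\le\exp\Big(g_0-\frac{g_1}{2a}-2(a+b)r^2\Big),\qquad t=c\pm ir .
\end{align*}
Since $GD\Psi e_1=e^{-g}Se_1$, and $S$ is bounded on the vertical rays by a fixed power of $N$ times $(1+r)^{1/2}$, the integral over $\Gamma_c$ is also $\bigO(e^{g_0-c_1N})$.

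By Lemma \ref{lem:ratio}, the ratio $\FB/F$ is therefore given by \eqref{mainterm}. As $g_0=-\frac{a^3}3-3a^2b$, this proves Theorem \ref{thm2}. \hfill$\square$

\end{document}
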